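\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\barP}{\overline P}
\newcommand{\tS}{\widetilde S}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}


\begin{document}

\title[Homotopy invariance in the pillowcase]{A short proof of homotopy invariance for Lagrangian-Floer homology in the pillowcase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden, Herald and Kirk attached a relatively $\ZZ/4$ graded Floer homology to a pair of restricted immersed curves in the pillowcase, and showed that it is a homotopy invariant. We reprove their theorem by computing the homology. The complex splits into complexes of pairs of lines in the plane, and each of these is computed by filtering it by area on one side of one line.
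\end{abstract}

\maketitle

\section{Introduction}

The singular instanton homology of Kronheimer and Mrowka \cite{KM} is a gauge theoretic knot invariant which is hard to compute. In \cite{HHK}, Hedden, Herald and Kirk proposed a two-dimensional model for it. Cutting a knot into two tangles produces, in good cases, two immersed 1-manifolds in the pillowcase, a sphere with four corners, and counting bigons between them gives a chain complex. They conjecture that for a suitable decomposition this complex computes reduced instanton homology; see \cite{Wu} for recent cases. Their main theorem is the following \cite[Theorems 3.15 and 4.1]{HHK}. The terms are recalled in Section \ref{curves}.

\begin{theorem}\label{main}
Let $(L_0,L_1)$ be an admissible pair of restricted immersed curves in the pillowcase. Counting bigons makes $C(L_0,L_1)$ a relatively $\ZZ/4$ graded chain complex over $\FF_2$. Up to relatively graded isomorphism, its homology $HF(L_0,L_1)$ depends only on the homotopy classes of $L_0$ and $L_1$.
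\end{theorem}

For 1-manifolds with several components, $HF$ is by definition the direct sum over pairs of components, each summand with its own relative grading. Thus Theorem \ref{main} is also the precise form of \cite[Theorem 1]{HHK}. Admissibility is left implicit in that paraphrase, but it cannot be dropped (Section \ref{loose}).

The existing proofs of results of this kind work by comparing chain complexes. The proof in \cite{HHK} follows Abouzaid \cite{Ab}. It builds chain maps from triangles and chain homotopies from quadrilaterals, and it needs the $A_\infty$ relations, finiteness results for these polygons, and a second construction for arcs. De Silva, Robbin and Salamon \cite{SRS} treat embedded circles by determining how the count of bigons changes when two intersection points are born, and then cancelling the new pair algebraically. Azam and Blanchet \cite[Section 2]{AB} take the same route for immersed circles. A third method identifies the Floer complex with a pairing of modules over an algebra attached to the surface \cite{HRW,Ko,KWZ}.

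Here the homology is computed directly, so that no two complexes are ever compared. In the universal cover, $C(L_0,L_1)$ is a direct sum of complexes of pairs of embedded lines $\alpha,\beta$. We filter such a complex by area, but measure area \emph{on one side of $\alpha$ only}. The bigons of area zero are the half discs cut off by $\beta$ on the other side, and they cancel the generators in pairs. If the number of generators is even, nothing is left. If it is odd, one choice of side leaves the first point along $\beta$ and the other choice leaves the last. Either point therefore gives the degree of the homology. A newborn pair of points cannot displace both, and invariance follows.

The one-sided filtration and this use of the first and last points are, as far as we know, new. The other ingredients are not. Filtering by the full area is standard (see \cite{Di} for curves in a cylinder), and filtrations which retain only a few small domains are familiar from grid homology \cite{MOST}. The splitting is the usual one into Nielsen classes (compare \cite{CC}), and the grading by angles comes from the theory of graded Lagrangians \cite{Se}. That the rank of Floer homology on a surface is an intersection number is well known \cite{SRS,HRW}. The proofs of Lemmas \ref{finite} and \ref{square} are those of \cite[Remark 3.14]{HHK} and of \cite{Ab,SRS}, and we give them in full. The annular cover of Lemma \ref{isotopy} is used in \cite{Ab,HHK}. We assume no result from Floer theory. The only outside inputs are the Jordan curve theorem, Hopf's Umlaufsatz, general position, and the isotopy theorem of Baer and Epstein.

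\medskip

\noindent{\bf Outline:} Section \ref{curves} contains the definitions. Section \ref{plane} computes the homology of two lines in the plane, and Section \ref{split} deduces a formula for $HF(L_0,L_1)$ which includes the first half of Theorem \ref{main}. The second half is proved in Section \ref{homotopy}. The example in Section \ref{example} shows the whole mechanism with five generators.

\section{Restricted immersed curves on a surface}\label{curves}

Let $S$ be an oriented Riemannian surface without boundary whose universal cover $\tS$ is a plane, and let $\ell$ be a line field on $S$. The main example is the complement $P^*$ of the four corners in the pillowcase $P=\RR^2/(\ZZ^2\rtimes\ZZ/2)$, with the line field $\ell_{\rm inst}$ of \cite[Section 3.2]{HHK}. No special property of that line field is needed. All angles are measured counterclockwise and in units of $\pi$.

\subsection{Curves and admissible pairs}

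\begin{df}
A \emph{curve} is a proper immersion $L:R\to S$, where $R$ is a circle or an open interval. A \emph{lift} of $L$ is a lift to $\tS$ of the composite $\RR=\widetilde R\to R\to S$. The curve is \emph{unobstructed} if its lifts are proper embeddings. It is \emph{restricted} if, in addition, the angle $R\to\RR/\ZZ$ from $\ell$ to the tangent line of $L$ lifts to a continuous \emph{angle function} $\theta:R\to\RR/4\ZZ$.
\end{df}

The last condition says that the Maslov index of a circle is divisible by $4$, and it is automatic for an interval. In the pillowcase, an \emph{arc} is the image of a smooth immersion $[0,1]\to\RR^2$ which meets the preimage of the corners exactly at its endpoints. We regard its interior as a curve in $P^*$. This recovers the restricted immersed circles and arcs of \cite[Definition 3.6]{HHK}. Homotopies of circles are free homotopies in $P^*$. Homotopies of arcs fix the endpoints and keep the interior in $P^*$.

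\begin{df}\label{admis}
A pair of restricted curves $L_i:R_i\to S$, $i=0,1$, is \emph{admissible} if
\begin{enumerate}
\item at least one of them is a circle,
\item a loop in $R_0$ and a loop in $R_1$ have freely homotopic images in $S$ only if both loops are nullhomotopic, and
\item $L_0$ and $L_1$ are transverse.
\end{enumerate}
\end{df}

An \emph{intersection point} is a pair $(r_0,r_1)\in R_0\times R_1$ with $L_0(r_0)=L_1(r_1)$. By (1) and (3) the set $L_0\cap L_1$ of intersection points is finite. Let $C(L_0,L_1)$ be the $\FF_2$ vector space with this basis.

\subsection{The relative grading}

Choose angle functions $\theta_0,\theta_1$. For an intersection point $p=(r_0,r_1)$, write
\[
\theta_1(r_1)-\theta_0(r_0)=\deg p+\phi(p),\qquad \deg p\in\ZZ/4,\quad 0<\phi(p)<1 .
\]
A different choice of angle functions shifts all degrees by one constant.

Given paths from $p$ to $q$ in $R_0$ and from $q$ to $p$ in $R_1$, form the loop of lines which follows $TL_0$ to $q$, turns counterclockwise to $TL_1$, follows $TL_1$ to $p$, and turns clockwise to $TL_0$. If the tangent lines along the two paths turn through a total angle $\Delta$ relative to $\ell$, then this loop has Maslov index
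\begin{equation}\label{maslov}
\Delta+\phi(q)-\phi(p)\equiv\deg p-\deg q \pmod 4,
\end{equation}
because $\Delta\equiv\theta_0(q)-\theta_0(p)+\theta_1(p)-\theta_1(q)$. Hence $\deg p-\deg q$ is the relative grading $gr(p,q)$ of \cite[Section 2.3 and Definition 3.7]{HHK}.

\subsection{Bigons}

\begin{df}
A \emph{2-gon from $p$ to $q$} is an orientation preserving immersion into $S$ of a disc with two corners, whose counterclockwise boundary is the image of a path from $p$ to $q$ in $R_0$ followed by the image of a path from $q$ to $p$ in $R_1$. A corner is \emph{convex} or \emph{concave} according as it covers one or three of the four quadrants formed by the curves. A \emph{bigon} is a 2-gon with two convex corners. All 2-gons are taken up to reparametrization of the disc.
\end{df}

The differential is defined by $\partial p=\sum_q n(p,q)\,q$, where $n(p,q)$ is the number of bigons from $p$ to $q$, modulo $2$. We will see that this number is finite. In \cite{HHK} bigons are the 2-gons of Maslov index one, which is the same thing by the next lemma.

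\begin{lem}\label{index}
The sides of a 2-gon from $p$ to $q$ with $\kappa$ concave corners have Maslov index $1+\kappa$. In particular, $\deg p-\deg q=1+\kappa$.
\end{lem}

\begin{proof}
The interior angle of a convex corner is $\phi(p)$ at $p$ and $1-\phi(q)$ at $q$, and a concave corner is larger by $1$. So the exterior angles add up to $1-\phi(p)+\phi(q)-\kappa$. Pull $\ell$ back to the disc. By the Umlaufsatz, $\Delta$ and the exterior angles add up to $2$. Now compare with (\ref{maslov}).
\end{proof}

\section{Two lines in the plane}\label{plane}

In this section $S=\RR^2$, and $\alpha,\beta$ are properly embedded lines, playing the roles of $L_0,L_1$. We assume that they meet transversely in finitely many points $x_1,\dots,x_n$, \emph{numbered in order along $\beta$}. Angle functions can now be taken real valued, so degrees are integers and Lemma \ref{index} holds in $\ZZ$.

\subsection{The computation}

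\begin{thm}\label{lines}
$(C(\alpha,\beta),\partial)$ is a chain complex. Its homology is zero if $n$ is even. If $n$ is odd, then $\deg x_1=\deg x_n$, and the homology is a single copy of $\FF_2$ in this degree.
\end{thm}

The theorem rests on three lemmas. For $1\le i<n$, let $\beta_i$ be the open arc of $\beta$ between $x_i$ and $x_{i+1}$.

\begin{lem}\label{finite}
There are finitely many bigons.
\end{lem}

\begin{lem}\label{square}
$\partial^2=0$.
\end{lem}

\begin{lem}\label{filter}
Let $U$ be one of the two components of $\RR^2\setminus\alpha$. There is a function $f:\alpha\cap\beta\to\RR$ such that $f(x)\ge f(y)$ for every bigon from $x$ to $y$. The bigons for which equality holds correspond bijectively to the arcs $\beta_i\subset U$, and the one corresponding to $\beta_i$ has corners $x_i$ and $x_{i+1}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{lines}]
By Lemmas \ref{index}, \ref{finite} and \ref{square}, $\partial$ is a differential of degree $-1$. We may assume $n\geq2$. By Lemma \ref{filter}, the sublevel sets of $f$ span subcomplexes. The associated graded complex is the direct sum of an acyclic complex spanned by $x_i,x_{i+1}$ for each $\beta_i\subset U$, and of the remaining generators with zero differential. In each degree the homology of a finite filtered complex has dimension at most that of its associated graded complex, by the long exact sequences of the filtration.

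The arcs $\beta_i$ lie alternately on the two sides of $\alpha$. Choose $U$ to contain $\beta_1$. The cancelling pairs are then $\{x_1,x_2\},\{x_3,x_4\},\dots$. If $n$ is even no generator remains, and the homology is zero. If $n$ is odd only $x_n$ remains. The homology then has dimension at most one, and its dimension is congruent to $n$ modulo $2$, so it is $\FF_2$ in degree $\deg x_n$. The other choice of $U$ gives the pairs $\{x_2,x_3\},\dots,\{x_{n-1},x_n\}$, and shows that this degree is also $\deg x_1$.
\end{proof}

For $x,y\in\alpha\cap\beta$, let $c(x,y)$ be the loop which runs from $x$ to $y$ along $\alpha$ and returns along $\beta$. Let $w_{x,y}$ be its winding number, a function on the complement of the loop. An immersion of an interval into a line is injective, so every 2-gon from $x$ to $y$ has boundary $c(x,y)$. Since it preserves orientation,
\begin{equation}\label{winding}
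\text{a 2-gon from $x$ to $y$ covers each point $\zeta\notin c(x,y)$ exactly $w_{x,y}(\zeta)$ times.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{finite}]
Triangulate the plane with $\alpha\cup\beta$ in the 1-skeleton. A bigon from $x$ to $y$ pulls this back to a triangulation of its domain. By (\ref{winding}), it is therefore obtained by taking $w_{x,y}$ copies of each triangle and gluing them along edges. There are finitely many copies in all, and finitely many ways to glue them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
Fix $x,z$ with $\deg x-\deg z=2$, so that $x\neq z$. The coefficient of $z$ in $\partial^2x$ counts \emph{broken pairs} $(u,v)$, where $u$ is a bigon from $x$ to some $y$ and $v$ is a bigon from $y$ to $z$. Following \cite{SRS}, call a 2-gon from $x$ to $z$ with exactly one concave corner a \emph{heart}. We show that there are twice as many broken pairs as hearts.

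Let $(u,v)$ be a broken pair. At $y$, the boundary of $u$ turns from $\alpha$ to $\beta$ and that of $v$ turns from $\beta$ to $\alpha$. Their quadrants at $y$ are therefore adjacent, and share exactly one ray. Say that the pair has \emph{type} $\alpha$ or $\beta$ according to the line containing this ray. For a pair of type $\alpha$, the $\alpha$-sides of $u$ and $v$ are segments which leave $y$ in the same direction, with $u$ and $v$ on opposite sides of them. Since $x\ne z$, one segment is strictly shorter than the other. Glue the two discs along it. At $y$ the two quadrants merge into a half disc. At the other end of the seam, a quadrant and a half disc form a concave corner. The result is a heart, in which the seam prolongs the $\alpha$-side beyond the concave corner.

Conversely, let $h:D\to\RR^2$ be a heart. Prolong its $\alpha$-side beyond the concave corner into the interior of $D$, by lifting $\alpha$ through $h$. As $\alpha$ is proper and $h(D)$ is compact, the prolongation reaches $\partial D$; stop it there. The $\alpha$-side and its prolongation together map injectively to $\alpha$. So the prolongation is an embedded arc, and it ends at an interior point of the $\beta$-side, lying over some $y\in\alpha\cap\beta$. Cutting along it divides the half disc at that point into two quadrants, and the concave corner into a quadrant and a half disc. Both pieces are thus bigons. Their $\beta$-sides run from $y$ to $x$ and from $z$ to $y$, so they form a broken pair of type $\alpha$.

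Gluing and cutting are mutually inverse. Hence hearts correspond bijectively to broken pairs of type $\alpha$, and in the same way to broken pairs of type $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{filter}]
Let $V$ be the other component of $\RR^2\setminus\alpha$, and put
\[
f(x)=\int_V w_{x,x_1}\,dA .
\]
As 1-cycles, $c(x,x_1)-c(y,x_1)=c(x,y)$. Hence $f(x)-f(y)=\int_Vw_{x,y}\,dA$. For a bigon from $x$ to $y$, (\ref{winding}) shows that this is the area of the part of the bigon lying over $V$. It is nonnegative, and it vanishes exactly when the bigon misses the open set $V$.

If a bigon misses $V$, its $\beta$-side never crosses $\alpha$, so this side is the closure of some $\beta_i\subset U$. Conversely, if $\beta_i\subset U$, then $c(x_i,x_{i+1})$ is a Jordan curve. The closed disc which it bounds misses $V$, since $V$ is connected, unbounded and disjoint from the curve. This disc therefore has convex corners, and is a bigon from $x_i$ to $x_{i+1}$ or from $x_{i+1}$ to $x_i$. By (\ref{winding}), any bigon with these corners covers the inside of the curve once and misses the outside, so it is a parametrization of the same disc.
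\end{proof}

\subsection{Example: five intersection points}\label{example}

In Figure \ref{meander} the points $x_1,\dots,x_5$ have degrees $0,1,2,1,0$, up to a shift. There are six bigons, and
\[
\partial x_3=x_2+x_4,\qquad \partial x_2=\partial x_4=x_1+x_5 .
\]
If $U$ is the upper half plane, the associated graded differential retains only $x_3\mapsto x_2$ and $x_4\mapsto x_5$, which leaves $x_1$. If $U$ is the lower half plane, it retains only $x_2\mapsto x_1$ and $x_3\mapsto x_4$, which leaves $x_5$. The two bigons which cross $\alpha$ play no part in either computation.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\fill[gray!15] (2,0) arc (180:0:1.5) -- cycle;
\fill[gray!45] (3,0) arc (180:0:0.5) -- cycle;
\draw (0,0)--(6,0) node[right]{$\alpha$};
\draw[thick] (1,1.7) node[left]{$\beta$} -- (1,0) arc (180:360:1.5)
  arc (0:180:0.5) arc (360:180:0.5) arc (180:0:1.5) -- (5,-1.7);
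\foreach \x/\k in {1/1,4/2,3/3,2/4,5/5}
  {\fill (\x,0) circle (1.4pt); \node[below left] at (\x,0) {$x_{\k}$};}
\end{tikzpicture}
\caption{The two nested bigons which miss the lower half plane are shaded.}\label{meander}
\end{figure}

\section{The homology of an admissible pair}\label{split}

Let $(L_0,L_1)$ be an admissible pair in $S$, with lifts $\alpha,\beta:\RR\to\tS$, and let $G$ be the deck group of $\tS$. The lifts are equivariant for homomorphisms $\pi_1(R_i)\to G$, which are injective because $\alpha$ and $\beta$ are. Call the images $G_0$ and $G_1$. Fix a set $T\subset G$ of representatives for the double cosets $G_0\backslash G/G_1$.

\begin{thm}\label{formula}
Projection to $S$ identifies $L_0\cap L_1$ with the disjoint union of the sets $\alpha\cap g\beta$, $g\in T$, and $(C(L_0,L_1),\partial)$ is a relatively $\ZZ/4$ graded chain complex. Its homology is a direct sum of copies of $\FF_2$, one for each $g\in T$ such that $\alpha\cap g\beta$ has an odd number of points. The degree of this copy equals the degree of the first point of $\alpha\cap g\beta$ along $g\beta$, and also that of the last.
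\end{thm}

\begin{proof}
Lift an intersection point to $(s,t)\in\widetilde R_0\times\widetilde R_1$. Then $\alpha(s)=h\beta(t)$ for a unique $h\in G$. The group $G_0\times G_1$ permutes the choices of $(s,t)$ simply transitively, and replaces $h$ by $g_0hg_1^{-1}$. This action on $G$ is free: if $g_0hg_1^{-1}=h$, then $g_0$ and $g_1$ are conjugate, so both are trivial by Definition \ref{admis}(2). Thus exactly one choice of $(s,t)$ has $h\in T$. This proves the first claim. In particular each $\alpha\cap g\beta$ is finite.

A bigon from $p$ lifts uniquely to a bigon for $(\alpha,g\beta)$ starting at the point of $\alpha\cap g\beta$ which represents $p$. Conversely, every bigon for $(\alpha,g\beta)$ projects to one for $(L_0,L_1)$. Hence
\[
(C(L_0,L_1),\partial)=\bigoplus_{g\in T}\,(C(\alpha,g\beta),\partial).
\]
If we lift $\ell$, $\theta_0$ and $\theta_1$, the integer degrees on the right reduce modulo $4$ to the degrees on the left. Apply Theorem \ref{lines} to each summand.
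\end{proof}

\section{Homotopy invariance}\label{homotopy}

The following theorem completes the proof of Theorem \ref{main}.

\begin{thm}\label{invariance}
Let $(L_0,L_1)$ and $(L_0',L_1')$ be admissible pairs in the pillowcase, with $L_i$ homotopic to $L_i'$ for $i=0,1$. Then $HF(L_0,L_1)\cong HF(L_0',L_1')$ as relatively $\ZZ/4$ graded vector spaces.
\end{thm}

We first make the arcs compact. Remove open discs of radius $\delta$ about the corners of $P$ to obtain a compact surface $\barP$, and let $S$ be its interior. For small $\delta$, the circles among the four curves lie in $S$, and any arc among them meets $\barP$ in a single subarc, transverse to $\partial\barP$. All intersection points lie in $S$, and $\pi_1(S)=\pi_1(P^*)$, so Theorem \ref{formula} gives the same answer in $S$ as in $P^*$. The radial retraction $P^*\to\barP$ turns the given homotopies into homotopies in $\barP$, during which the endpoints of arcs stay on $\partial\barP$.

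From now on circles lie in $S$, and arcs meet $\partial\barP$ transversely and exactly at their endpoints. Reparametrizing a curve does not change the complex, so Theorem \ref{invariance} follows from two lemmas.

\begin{lem}\label{isotopy}
After reparametrizing $L_i'$, there is a smooth family $L_i^r$, $0\le r\le1$, of unobstructed curves from $L_i$ to $L_i'$.
\end{lem}

\begin{lem}\label{family}
Admissible pairs which are joined by such families have isomorphic relatively graded homology.
\end{lem}

\begin{proof}[Proof of Lemma \ref{isotopy}]
We use the theorem of Baer and Epstein (\cite[Theorems 2.1 and 3.1]{Ep}; see also \cite[Section 1.2]{FM}): in an orientable surface, homotopic essential simple closed curves are smoothly isotopic, and so are properly embedded arcs which are homotopic rel endpoints.

Suppose $L_i$ is a circle. The cover $\tS/G_i$ is an annulus. An immersed circle which generates its fundamental group is embedded exactly when its projection to $S$ is unobstructed. Now $L_i$ is the projection of such a circle, and by lifting the homotopy, $L_i'$ is the projection of a homotopic one. These two embedded circles are isotopic, and the isotopy projects to the required family.

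Suppose $L_i$ is an arc. Lifting the homotopy to the universal cover of $\barP$ gives embedded lifts of $L_i$ and $L_i'$ whose endpoints lie on the same boundary lines. Slide the endpoints of the first lift along the boundary until the two lifts have the same pair of endpoints. The cover is simply connected, so the arcs are now homotopic rel endpoints, and hence isotopic. Project the isotopy to $\barP$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{family}]
As in the last proof, a curve is unobstructed when a certain compact curve in a covering space is embedded, and this is an open condition in the $C^1$ topology. So we may put the families in general position, keeping them fixed at $r=0,1$. The intersection points of $L_0^r$ and $L_1^r$ then sweep out a compact 1-manifold $Z\subset R_0\times R_1\times[0,1]$. The curves are transverse except at finitely many values of $r$, at each of which one pair of points is born or dies at a quadratic tangency.

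Extend the angle functions and the lifts $\alpha,\beta$ continuously over $r$. This shows that the curves stay restricted. The subgroups $G_0,G_1$ do not change, and neither does condition (2) of Definition \ref{admis}. So Theorem \ref{formula} applies at every transverse value of $r$, with the same set $T$.

Fix $g\in T$. The double coset of an intersection point is locally constant on $Z$. Hence, apart from births and deaths, the points of $\alpha^r\cap g\beta^r$ move continuously, and they keep their degrees and their order along $g\beta^r$. A birth in this set inserts two points which are consecutive along $g\beta^r$, so the parity of the set is unchanged. Suppose the parity is odd. After the birth there are at least three points, so the first and the last cannot both be new. One of them is therefore an old point, which was already first (respectively last) before the birth. By Theorem \ref{formula}, its degree is the degree of the summand of $HF$ indexed by $g$, both before and after the birth. A death is a birth in reverse. Thus, for every $g$, this summand and its degree are the same at $r=0$ and $r=1$.
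\end{proof}

\section{Loose ends}\label{loose}

Condition (2) of Definition \ref{admis} is necessary. Let $c$ be an essential embedded circle in $P^*$ and $c'$ a nearby copy, and let $L_0$ and $L_1$ run four times around $c$ and $c'$. Both curves are restricted. If $c'$ is disjoint from $c$, the complex is zero. If $c'$ is the graph of a small sine function over $c$, the only bigons are the small ones between consecutive intersection points. The complex is then a sum of Morse complexes of circles, and its homology is not zero.

On the other hand, \cite[Theorem 4.1]{HHK} assumes that all four curves are in general position and that homotopic arcs are disjoint near their ends. Neither assumption was used here. The number $4$ played no role either, and it can be replaced by any common divisor of the Maslov indices of the circles.

Finally, the argument gives the isomorphism asserted in Theorem \ref{main}, but it does not realize that isomorphism by counting triangles. For compatibility with products in the Fukaya category, one still needs the constructions of \cite{Ab,HHK}.

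\end{document}
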